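\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\nab}{\boldsymbol{\nabla}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Gp}[1]{\boldsymbol{\Gamma}^{(+)}_{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Exp}{Exp}

\title[A short proof of the creation formula]{A short proof of the creation formula for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

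\begin{document}

\begin{abstract}
Ben Dali and D'Adderio showed that Macdonald polynomials can be built row by row with an operator $\Gam$. Their proof rests on the five-term relation of Garsia and Mellit and on an identity of Garsia, Haiman and Tesler. We give a short proof that needs neither. The two sides of the formula are eigenfunctions, with the same eigenvalue, of Macdonald's first difference operator plus a multiple of $\partial/\partial p_1$. The main step consists in specializing one variable in that difference operator.

The same method gives the shifted symmetry of Macdonald characters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Macdonald polynomials and creation operators}
Macdonald polynomials form a two-parameter basis of the ring of symmetric functions, with Jack polynomials as a limit. Motivated by the work of Ben Dali and Do{\l}\k{e}ga on Jack polynomials and maps \cite{BDo}, Ben Dali and D'Adderio \cite{BD} obtained them by applying to the constant $1$ one operator for each row of a Young diagram. This formula led them to define Macdonald characters, which have since been studied by Thibon \cite{Th} and by Jing and Liu \cite{JL}.

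Our purpose is to prove the formula directly from four standard facts in Macdonald's book \cite{Mac}, collected in Theorem~\ref{thm:facts}.

\subsection{Plethystic notation}
Let $\Lambda$ be the algebra of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q(q,t)$, with power sums $p_r$ and complete functions $h_r$. Square brackets denote plethystic substitution: $p_r[Z]$ is obtained by raising every indeterminate in $Z$, including $q$ and $t$, to the power $r$. With $\Exp[Z]:=\exp\sum_{r\geq1}p_r[Z]/r$, we put
\[
\cP_Z f[X]:=\Exp[ZX]\,f[X],\qquad \cT_Z f[X]:=f[X+Z].
\]
We also write $p_1$ for the operator of multiplication by $p_1$.

\subsection{The creation formula}
Let $J_\lambda$ be the integral form of the Macdonald polynomial. For the cell $\Box=(i,j)$ in row $i$ and column $j$, put $\chi(\Box):=q^{j-1}t^{1-i}$. The operators of \cite{BD} are
\[
\nab J_\lambda:=\prod_{\Box\in\lambda}\bigl(-\chi(\Box)\bigr)J_\lambda,
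\qquad
\Del_v J_\lambda:=\prod_{\Box\in\lambda}\bigl(1-v\chi(\Box)\bigr)J_\lambda,
\]
\[
\Gam(u,v):=\Del_{1/v}\,\cP_{\frac{uv(1-t)}{1-q}}\,\Del_{1/v}^{-1}.
\]
The last one is a power series in $u$ whose coefficients are polynomial in $v$, see \eqref{eq:Gamma}, so $v$ may be specialized. We prove the following two theorems.

\begin{thm}[{\cite[Theorem 1.1]{BD}}]\label{thm:one}
Put $\Gp{m}:=[u^m]\nab^{-1}\Gam(u,q^m)\nab$. Every partition $\lambda=[\lambda_1,\dots,\lambda_k]$ satisfies
\[
\Gp{\lambda_1}\Gp{\lambda_2}\cdots\Gp{\lambda_k}\cdot1=J_\lambda .
\]
\end{thm}

This is the leading coefficient in $u$ of a stronger identity, in which $n(\lambda):=\sum_i(i-1)\lambda_i$.

\begin{thm}[{\cite[Theorem 1.2]{BD}}]\label{thm:two}
Every partition $\lambda=[\lambda_1,\dots,\lambda_k]$ satisfies
\begin{equation}\label{eq:main}
\Gam(u,q^{\lambda_1})\Gam(t^{-1}u,q^{\lambda_2})\cdots\Gam(t^{1-k}u,q^{\lambda_k})\cdot1
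=t^{-n(\lambda)}\,\nab\,\cT_{\frac1{u(1-t)}}J_\lambda[uX].
\end{equation}
\end{thm}

\subsection{Earlier proofs and the new argument}
In \cite{BD}, Theorem~\ref{thm:two} is proved for modified Macdonald polynomials and then transferred to $J_\lambda$. Each factor $\Gam$ is rewritten with the five-term relation of Garsia and Mellit \cite{GM}, and the resulting product is evaluated with the identity of Garsia, Haiman and Tesler \cite{GHT}. These two theorems carry most of the work. The proof of the first in \cite{GM} uses the second, together with an expansion of the delta operators in modes of a vertex operator; see \cite{Hu} for an approach through skein theory.

Another route goes through interpolation polynomials. In the Macdonald basis, and up to normalization, the coefficients on the left of \eqref{eq:main} are Okounkov's tableau sums, and those on the right are Lassalle's binomial coefficients \cite{La}. One can therefore combine Okounkov's combinatorial formula, proved in \cite{Ok98} with $q$-integrals, with the agreement between the binomial coefficients of \cite{La} and \cite{Ok97}. Thibon \cite{Th} uses this agreement to recover a consequence of \eqref{eq:main} in which $\Gam$ does not appear.

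We use none of these results. Let $\cD$ be Macdonald's first operator, normalized to have eigenvalue $d_\lambda=\sum_i t^{1-i}(q^{\lambda_i}-1)$ on $J_\lambda$, and put
\begin{equation}\label{eq:L}
\cL_u:=\cD+\frac1u\,\frac{1-q}{1-t}\,\frac{\partial}{\partial p_1}.
\end{equation}
Our main observation is the relation
\begin{equation}\label{eq:key}
\cL_u\,\Gam(u,v)=\Gam(u,v)\bigl(t^{-1}\cL_{u/t}+v-1\bigr).
\end{equation}
When a row of length $m$ is placed on top of a diagram, the eigenvalue $d$ becomes $t^{-1}d+q^m-1$. So \eqref{eq:key} shows that the left side of \eqref{eq:main} is an eigenfunction of $\cL_u$ with eigenvalue $d_\lambda$. The operator on the right of \eqref{eq:main} conjugates $\cD$ into $\cL_u$, and it only remains to compare constant terms.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} lists the facts that we quote. Section~\ref{sec:proof} contains the proof of Theorems~\ref{thm:one} and~\ref{thm:two}. Section~\ref{sec:char}, which is not needed for that proof, treats Macdonald characters.

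\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions}
A partition $\lambda$ is viewed as the set of cells $(i,j)$ with $1\leq j\leq\lambda_i$, and $|\lambda|$ is the number of cells. For $\mu\subseteq\xi$, the difference $\xi/\mu$ is a \emph{horizontal strip} if no two of its cells share a column. We put
\begin{equation}\label{eq:d}
d_\lambda:=\sum_{i\geq1}t^{1-i}(q^{\lambda_i}-1)=(q-1)\sum_{\Box\in\lambda}\chi(\Box).
\end{equation}
The monomial $\chi(\Box)$ determines the cell $\Box$, so the $d_\lambda$ are pairwise distinct.

\subsection{Macdonald polynomials}
Macdonald's scalar product is given by
\[
\langle p_\mu,p_\nu\rangle_{q,t}=\delta_{\mu,\nu}\,z_\mu\prod_i\frac{1-q^{\mu_i}}{1-t^{\mu_i}},
\]
where $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$. In $N$ variables $x_1,\dots,x_N$, let $\tau_i$ be the substitution $x_i\mapsto qx_i$, and put
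\[
A_i^{(N)}:=\prod_{\substack{1\leq j\leq N\\ j\neq i}}\frac{x_i-x_j/t}{x_i-x_j},
\qquad s_N:=1+t^{-1}+\dots+t^{1-N}.
\]

\begin{thm}[{\cite[Chapter VI]{Mac}}]\label{thm:facts}
The following statements hold.
\begin{enumerate}
\item The $J_\lambda$ form an orthogonal basis of $\Lambda$. Each $J_\lambda$ is homogeneous of degree $|\lambda|$, and $J_\emptyset=1$.
\item Define $\cD$ by $\cD J_\lambda=d_\lambda J_\lambda$. For $f\in\Lambda$ and $N\geq1$,
\begin{equation}\label{eq:D}
\bigl((\cD+s_N)f\bigr)(x_1,\dots,x_N)=\sum_{i=1}^N A_i^{(N)}\tau_i f(x_1,\dots,x_N).
\end{equation}
\item There are scalars $\eta_{\mu,\xi}$ such that $h_r\bigl[X\frac{1-t}{1-q}\bigr]J_\mu=\sum_\xi\eta_{\mu,\xi}J_\xi$, where $\xi/\mu$ runs over the horizontal strips with $r$ cells.
\item $J_\lambda\bigl[\frac1{1-t}\bigr]=t^{n(\lambda)}$.
\end{enumerate}
\end{thm}

In that chapter, see (4.7) and (8.3) for item (1); Sections 3 and 4 for item (2), our $\cD$ being $t$ times the operator $E$; (6.24) for item (3); and (6.17) with (8.3) for item (4). The values of the Pieri coefficients $\eta_{\mu,\xi}$ play no role in the proof, and item (4) only serves to fix a scalar.

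\subsection{Adjoints}
We write $\dagger$ for the adjoint with respect to $\langle-,-\rangle_{q,t}$. For a power series of homogeneous operators it is taken coefficient by coefficient. Operators that are diagonal in the basis $(J_\lambda)$ are self-adjoint. The definition of the scalar product gives $p_r^\dagger=r\frac{1-q^r}{1-t^r}\frac{\partial}{\partial p_r}$. Since $\cT_Z=\exp\sum_r p_r[Z]\frac{\partial}{\partial p_r}$ by Taylor's formula, we obtain
\begin{equation}\label{eq:adj}
\cP_Z^\dagger=\cT_{Z\frac{1-q}{1-t}},\qquad \cL_u=\cD+u^{-1}p_1^\dagger .
\end{equation}

\section{A direct proof of the creation formula}\label{sec:proof}

Let $F_\lambda(u)$ denote the left side of \eqref{eq:main}. Thus $F_\emptyset=1$ and
\begin{equation}\label{eq:rec}
F_\lambda(u)=\Gam(u,q^{\lambda_1})\,F_{\bar\lambda}(u/t),\qquad\text{where }\bar\lambda:=[\lambda_2,\dots,\lambda_k].
\end{equation}
We first check that $F_\lambda$ is a polynomial in $u$, and then identify it by an eigenvalue equation.

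\subsection{A degree bound}
Define a diagonal operator by
\[
\cW_vJ_\lambda:=\prod_{\Box\in\lambda}\bigl(v-\chi(\Box)\bigr)J_\lambda .
\]
It is invertible over $\mathbb Q(q,t,v)$, and it equals $v^r\Del_{1/v}$ in degree $r$. Hence
\begin{equation}\label{eq:W}
\nab=\cW_0,\qquad
\Gam(u,v)=\cW_v\,\cP_{\frac{u(1-t)}{1-q}}\,\cW_v^{-1},\qquad
\Gam(u,v)^\dagger=\cW_v^{-1}\cT_u\cW_v .
\end{equation}
By Theorem~\ref{thm:facts}(3),
\begin{equation}\label{eq:Gamma}
\Gam(u,v)J_\mu=\sum_{\xi}u^{|\xi|-|\mu|}\,\eta_{\mu,\xi}\prod_{\Box\in\xi/\mu}\bigl(v-\chi(\Box)\bigr)J_\xi,
\end{equation}
where $\xi/\mu$ runs over all horizontal strips. The next lemma, and its use in passing from Theorem~\ref{thm:two} to Theorem~\ref{thm:one}, follow \cite[Section 3.3]{BD}. We include the proof.

\begin{lem}\label{lem:degree}
The series $F_\lambda(u)$ is a polynomial in $u$ of degree at most $|\lambda|$, and
\[
[u^{|\lambda|}]F_\lambda(u)=t^{-n(\lambda)}\,\nab\,\Gp{\lambda_1}\cdots\Gp{\lambda_k}\cdot1 .
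\]
\end{lem}

\begin{proof}
Take $v=q^m$ in \eqref{eq:Gamma}, with $m\geq\mu_1$. If $\xi_1>m$, then $\xi/\mu$ contains the cell $(1,m+1)$, whose factor $q^m-\chi(\Box)$ is zero. So every nonzero term has $\xi_1\leq m$, and its horizontal strip has at most $m$ cells.

Apply the factors of $F_\lambda$ from right to left. As $\lambda_k\leq\dots\leq\lambda_1$, the observation applies at each step, and the factor $\Gam(t^{1-i}u,q^{\lambda_i})$ contributes at most $\lambda_i$ to the degree in $u$. To reach degree $|\lambda|$ we must take from each factor its coefficient of $u^{\lambda_i}$, which is $t^{(1-i)\lambda_i}\nab\Gp{\lambda_i}\nab^{-1}$. Finally, $\nab^{-1}\cdot1=1$.
\end{proof}

\subsection{Three commutation relations}
Put $\cU:=(\cD p_1-p_1\cD)/(q-1)$. Since $\tau_ip_1-p_1\tau_i=(q-1)x_i\tau_i$, formula \eqref{eq:D} gives
\begin{equation}\label{eq:U}
(\cU f)(x_1,\dots,x_N)=\sum_{i=1}^N x_iA_i^{(N)}\tau_i f(x_1,\dots,x_N).
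\end{equation}

\begin{lem}\label{lem:comm}
For indeterminates $a,b,u,v$, we have
\begin{align}
\cW_v\,p_1&=(vp_1-\cU)\,\cW_v,\label{eq:cW}\\
(\cD-b\,\cU)\,\cP_{\frac{a-b}{1-q}}&=\cP_{\frac{a-b}{1-q}}\,(\cD-a\,\cU),\label{eq:cP}\\
\cT_u\,(u\cD-\cU)&=(t^{-1}u\cD-\cU-u)\,\cT_u.\label{eq:cT}
\end{align}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:facts}(3) with $r=1$, we can write $p_1J_\mu=\sum_\Box \kappa_\Box J_{\mu\cup\Box}$, summed over the cells that can be added to $\mu$. Then $\cU J_\mu=\sum_\Box\chi(\Box)\kappa_\Box J_{\mu\cup\Box}$ by \eqref{eq:d}. Adding $\Box$ multiplies the eigenvalue of $\cW_v$ by $v-\chi(\Box)$, and \eqref{eq:cW} follows.

It is enough to check the other two relations in $N$ variables, for every $N$. The substitution $\tau_i$ multiplies $G:=\Exp\bigl[\frac{a-b}{1-q}X\bigr]$ by $\Exp[(b-a)x_i]=\frac{1-ax_i}{1-bx_i}$. Hence, for $f\in\Lambda$,
\[
(1-bx_i)\,\tau_i(Gf)=G\,(1-ax_i)\,\tau_if .
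\]
Multiplying by $A_i^{(N)}$, summing over $i$ and subtracting $s_NGf$ gives \eqref{eq:cP}.

For \eqref{eq:cT}, we use \eqref{eq:D} and \eqref{eq:U} in $N+1$ variables:
\[
\bigl(u(\cD+s_{N+1})-\cU\bigr)f=\sum_{i=1}^{N+1}(u-x_i)A_i^{(N+1)}\tau_if .
\]
Now set $x_{N+1}=u$, which amounts to applying $\cT_u$. The last term of the sum vanishes. For $i\leq N$, the coefficient of $\tau_if$ becomes
\[
(u-x_i)\,\frac{x_i-u/t}{x_i-u}\,A_i^{(N)}=(u/t-x_i)\,A_i^{(N)} .
\]
So, in $N$ variables,
\[
\cT_u\bigl(u(\cD+s_{N+1})-\cU\bigr)f=\bigl(t^{-1}u(\cD+s_N)-\cU\bigr)\cT_uf .
\]
This is \eqref{eq:cT}, because $s_{N+1}=1+t^{-1}s_N$.
\end{proof}

\subsection{The eigenvalue equation}
Put $\cS:=\nab\,\cT_{\frac1{u(1-t)}}$. This is an invertible operator on $\Lambda[u,u^{-1}]$. We now relate both $\cS$ and $\Gam$ to the operator $\cL_u$ of \eqref{eq:L}.

\begin{prop}\label{prop:key}
We have
\[
\cL_u\,\cS=\cS\,\cD
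\qquad\text{and}\qquad
\cL_u\,\Gam(u,v)=\Gam(u,v)\bigl(t^{-1}\cL_{u/t}+v-1\bigr).
\]
The second relation remains valid for $v=q^m$.
\end{prop}

\begin{proof}
Relation \eqref{eq:cP} with $b=0$, followed by \eqref{eq:cW} with $v=0$, gives
\[
\cD\,\cP_{\frac a{1-q}}\nab=\cP_{\frac a{1-q}}(\cD-a\,\cU)\nab=\cP_{\frac a{1-q}}\nab\,(\cD+ap_1).
\]
By \eqref{eq:adj}, the adjoint identity is $\nab\cT_{\frac a{1-t}}\cD=(\cD+ap_1^\dagger)\nab\cT_{\frac a{1-t}}$. On any element of $\Lambda$ both sides are polynomial in $a$, and $a=1/u$ gives the first relation.

For the second, add the identity $\cT_u\,vp_1=(vp_1+uv)\cT_u$ to \eqref{eq:cT}:
\[
\cT_u\bigl(u\cD+vp_1-\cU\bigr)=\bigl(t^{-1}u\cD+vp_1-\cU+u(v-1)\bigr)\cT_u .
\]
Apply the conjugation $\mathcal O\mapsto\cW_v^{-1}\mathcal O\,\cW_v$. It fixes $\cD$, it sends $vp_1-\cU$ to $p_1$ by \eqref{eq:cW}, and it sends $\cT_u$ to $\Gam(u,v)^\dagger$ by \eqref{eq:W}. Therefore
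\[
\Gam(u,v)^\dagger\,(u\cD+p_1)=\bigl(t^{-1}u\cD+p_1+u(v-1)\bigr)\Gam(u,v)^\dagger .
\]
Taking adjoints and dividing by $u$ gives the second relation. By \eqref{eq:Gamma} its coefficients are polynomial in $v$, so $v$ can be specialized.
\end{proof}

\begin{rmq}
The tools above are classical. The commutator of Macdonald's operator with $p_1$, its relation to nabla, and its behavior under translations and plethystic exponentials appear, for modified Macdonald polynomials, in \cite{BGHT,GHT}. Related operators in finitely many variables are used in \cite{La}. Lemma~\ref{lem:comm} and the first relation of Proposition~\ref{prop:key} are variants of those computations. Identifying a function by its eigenvalue and one normalization is also the method of \cite{GHT} and of \cite[Section 3]{Ok98}. What we have not found elsewhere is the relation \eqref{eq:key}, which lets this method proceed one row at a time.
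\end{rmq}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We claim that $\cL_uF_\lambda(u)=d_\lambda F_\lambda(u)$. For $\lambda=\emptyset$ both sides are zero. Otherwise, \eqref{eq:rec}, Proposition~\ref{prop:key} and induction on the number of rows give
\begin{align*}
\cL_uF_\lambda(u)&=\Gam(u,q^{\lambda_1})\bigl(t^{-1}\cL_{u/t}+q^{\lambda_1}-1\bigr)F_{\bar\lambda}(u/t)\\
&=\bigl(t^{-1}d_{\bar\lambda}+q^{\lambda_1}-1\bigr)F_\lambda(u)=d_\lambda F_\lambda(u).
\end{align*}

By Lemma~\ref{lem:degree}, $F_\lambda$ lies in $\Lambda[u]$, so $f:=\cS^{-1}F_\lambda$ is defined. From $\cL_u\cS=\cS\cD$ we get $\cD f=d_\lambda f$. The eigenvalues of $\cD$ are distinct, hence
\[
F_\lambda=C\,\cS J_\lambda\qquad\text{for some }C\in\mathbb Q(q,t)[u,u^{-1}].
\]
Compare the components of degree $0$ in $X$. That of $F_\lambda$ is $1$, since each $\Gam$ is the identity plus terms that raise the degree. That of $\cS J_\lambda$ is $J_\lambda\bigl[\frac1{u(1-t)}\bigr]=u^{-|\lambda|}t^{n(\lambda)}$, by Theorem~\ref{thm:facts}(4). Thus $C=t^{-n(\lambda)}u^{|\lambda|}$. As $u^{|\lambda|}J_\lambda[X]=J_\lambda[uX]$, this is \eqref{eq:main}.
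\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The right side of \eqref{eq:main} is $t^{-n(\lambda)}\nab J_\lambda\bigl[uX+\frac1{1-t}\bigr]$, and its coefficient of $u^{|\lambda|}$ is $t^{-n(\lambda)}\nab J_\lambda$. Compare with Lemma~\ref{lem:degree} and cancel $t^{-n(\lambda)}\nab$.
\end{proof}

\begin{rmq}
It is noted in \cite[Section 3.3]{BD}, without details, that Theorem~\ref{thm:one} alone also follows from the explicit Pieri coefficients. This gives an independent check of the normalization. Let $m=\lambda_1$ and $\mu=\bar\lambda$, and let $\mu'_j$ be the length of column $j$ of $\mu$. As in Lemma~\ref{lem:degree}, a strip contributing to $\Gp{m}J_\mu$ has one cell in each of the first $m$ columns, so it is $\lambda/\mu$. It meets every column of $\lambda$, and \cite[Chapter VI, (6.24)(i) and (8.3)]{Mac} reduce to
\[
\eta_{\mu,\lambda}^{-1}=\prod_{j=1}^m\bigl(1-q^{m-j+1}t^{\mu'_j}\bigr)=\prod_{\Box\in\lambda/\mu}\frac{q^m-\chi(\Box)}{-\chi(\Box)} .
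\]
Hence $\Gp{m}J_\mu=J_\lambda$ by \eqref{eq:Gamma}. This computation only reaches the leading coefficient of \eqref{eq:main}.
\end{rmq}

\section{Shifted symmetry of Macdonald characters}\label{sec:char}

The five-term relation has a second role in \cite{BD}. It yields the shifted symmetry of the \emph{Macdonald characters}
\[
\widetilde{\boldsymbol\theta}_{\mu,k}(v_1,\dots,v_k):=\bigl\langle p_\mu,\ \Gam(1,v_1)\Gam(t^{-1},v_2)\cdots\Gam(t^{1-k},v_k)\cdot1\bigr\rangle_{q,t}.
\]
Lemma~\ref{lem:comm} can replace it here too. We first prove an exchange relation, which is implicit in \cite[Lemma 3.1]{BD}.

\begin{prop}\label{prop:exchange}
The operator $R(v,w):=\Gam(u,v)\,\Gam(u/t,tw)$ is symmetric in $v$ and $w$.
\end{prop}

\begin{proof}
Write $\cP$ for $\cP_{\frac{u(1-t)}{1-q}}$. This operator commutes with $p_1$, so \eqref{eq:cP} with $(a,b)=(u,tu)$ gives
\[
\bigl(\cD+tu\,(wp_1-\cU)\bigr)\cP=\cP\bigl(\cD+u\,(twp_1-\cU)\bigr).
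\]
Put $K_{v,w}:=\cW_v\cW_w\,p_1\,\cW_w^{-1}\cW_v^{-1}$, so that $K_{v,w}=K_{w,v}$. Applying $\mathcal O\mapsto\cW_v\mathcal O\,\cW_v^{-1}$ and using \eqref{eq:cW}, we find
\[
(\cD+tuK_{v,w})\,\Gam(u,v)=\Gam(u,v)\,(\cD+uK_{v,tw}).
\]
Combine this with the same identity at $(u/t,tw,v)$ in place of $(u,v,w)$. It follows that $R=R(v,w)$ solves
\[
(\cD+tuK_{v,w})\,R=R\,(\cD+t^{-1}uK_{tv,tw}).
\]
This linear equation is symmetric in $v$ and $w$, so $R(v,w)-R(w,v)=\sum_{r\geq1}u^rM_r$ solves it as well. If some $M_r$ were nonzero, the first such operator would commute with $\cD$, and so would be diagonal in the basis $(J_\lambda)$. This is impossible, because $M_r$ raises the degree by $r$.
\end{proof}

\begin{cor}[{\cite[Theorem 1.5]{BD}}]
The polynomial $\widetilde{\boldsymbol\theta}_{\mu,k}$ has degree at most $|\mu|$ and is symmetric in $v_1,t^{-1}v_2,\dots,t^{1-k}v_k$. Moreover,
\[
\widetilde{\boldsymbol\theta}_{\mu,k+1}(v_1,\dots,v_k,1)=\widetilde{\boldsymbol\theta}_{\mu,k}(v_1,\dots,v_k).
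\]
\end{cor}

\begin{proof}
Proposition~\ref{prop:exchange}, applied to the factors in positions $i$ and $i+1$, gives the symmetry in $t^{1-i}v_i$ and $t^{-i}v_{i+1}$. The degree bound follows from \eqref{eq:Gamma}. The same formula gives $\Gam(u,1)\cdot1=1$, because every nonempty partition contains the cell $(1,1)$, where $\chi=1$.
\end{proof}

\end{document}
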